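# An elementary proof of the Gesmundo–Meroni theorem on discotopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesmundo and Meroni proved that the purely nonlinear part of a generic Minkowski sum of $N\ge d-1$ two-dimensional discs in $\mathbb R^d$ is an irreducible hypersurface of degree at most $2^N\binom N{d-1}$, equal to the Zariski closure of the extreme points. We give a short, self-contained proof. Irreducibility follows from the identity theorem for analytic functions, and the degree bound from counting Laurent monomials. The irreducibility argument also proves their conjecture for discs of arbitrary dimensions at least two. A separate argument shows that the degree bound is generically an equality.

## 1. Introduction

Let $d\ge2$. For $j=1,\dots,N$, let $A_j:\mathbb R^{n_j}\to\mathbb R^d$ be an injective linear map, with $n_j\ge 2$. The *disc* $D_j$ is the image of the unit ball under $A_j$, and $\partial D_j$ is the image of the unit sphere. The Minkowski sum $\mathcal D=D_1+\dots+D_N$ is a *discotope*. Its *purely nonlinear part* $\mathcal S$ is the Zariski closure in $\mathbb C^d$ of
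$$X=(\partial D_1+\dots+\partial D_N)\cap\partial\mathcal D .$$
A property holds *generically* if it holds for all $(A_1,\dots,A_N)$ outside a proper algebraic subset.

**Theorem A** (Gesmundo–Meroni [GM, Theorem 6.1]). *Let $\mathcal D\subset\mathbb R^d$ be a generic sum of $N\ge d-1$ two-dimensional discs. Then $\mathcal S$ is an irreducible hypersurface, it is the Zariski closure of the set of extreme points of $\mathcal D$, and*
$$\deg\mathcal S\le 2^N\binom N{d-1}.$$

### Previous work

The only earlier proof I know is the original one. (References to [GM] use the arXiv numbering.) It studies the critical locus of the addition map on the product of the $N$ complex conics, in four stages.

1. Certain non-generic linear sections of determinantal varieties are shown to be irreducible, by Bertini's theorem and two inductions.
2. Bertini's theorem is applied again, to cut with $N$ quadrics.
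3. The degree is obtained from the degree formula and the Cohen–Macaulay property of determinantal varieties.
4. A separate analysis of exposed points [GM, §5] relates the critical locus to $\mathcal S$.

Gesmundo and Meroni conjecture that $\mathcal S$ is generically irreducible for all dimensions $n_j\ge2$ [GM, Conjecture 8.2]. Besides Theorem A, they treat the case $\sum(n_j-1)\le d-1$ and the case where every $n_j=d$. They also expect the bound in Theorem A to be an equality [GM, §8]. Equality was known for $N=d-1$ [GM, Theorem 4.3] and in examples, notably the sum of the three coordinate unit discs in $\mathbb R^3$, which has degree $24$ ([MM, §5.3], [GM, §7]).

### What is new

The main contribution is the proof of Theorem A in Sections 2 and 3. Beyond linear algebra and calculus, it uses only supporting hyperplanes, the identity theorem and Gauss's lemma. It needs no Bertini or Bézout theorem, no theory of determinantal varieties, and no result from [GM]. It also replaces "generic" by one explicit condition, (G) below. The auxiliary results of [GM] on determinantal varieties and on the critical locus are bypassed rather than reproved.

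We also settle the two questions above.

**Theorem B.** *For a generic sum of discs of any dimensions $n_j\ge2$, the variety $\mathcal S$ is irreducible. It is the Zariski closure of the exposed points of $\mathcal D$, and also of the extreme points.*

**Theorem C.** *In Theorem A, generically $\deg\mathcal S=2^N\binom N{d-1}$.*

Theorem B requires no additional work. Theorem C is proved in Section 4, which is not needed for Theorem A.

### Sources of the ingredients

The map $p$ below is the classical gradient of the support function [S, Corollary 1.7.3]. It is used in [GM, §5] to find the dimension of $\mathcal S$. The formulas for $p$ and its Jacobian appear, for full-dimensional ellipsoids, in [CS]. The relations (4) are the minors of [GM, §6], written in exponential coordinates. Deducing irreducibility from a connected analytic parametrization is a standard device. So is bounding a Hilbert function by discarding leading monomials [CLO, Chapter 9].

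## 2. Irreducibility

In this section the dimensions $n_j\ge2$ are arbitrary. Put $L_j=\operatorname{im}A_j$ and assume:

> **(G₀)** Whenever some of the subspaces $L_j$ lie in a common hyperplane, their sum is direct.

This holds generically, since it holds when every set of at most $d$ columns of $(A_1|\cdots|A_N)$ is linearly independent.

When $A_j^Tu\ne0$, put $z_j(u)=A_j^Tu/|A_j^Tu|$. Define
$$U=\mathbb R^d\setminus\bigcup_j\ker A_j^T,\qquad p:U\to\mathbb R^d,\qquad p(u)=\sum_jA_jz_j(u).$$

**Lemma 1.** *Under* (G₀), *with the bar denoting Euclidean closure,*
$$p(U)\subseteq\{\text{exposed points of }\mathcal D\}\subseteq\{\text{extreme points of }\mathcal D\}\subseteq X\subseteq\overline{p(U)} .$$

*Proof.* Write a point of $\mathcal D$ as $x=\sum A_j\zeta_j$ with $|\zeta_j|\le1$. Since $\langle u,x\rangle=\sum\langle A_j^Tu,\zeta_j\rangle$, the Cauchy–Schwarz inequality gives
$$x\text{ maximizes }\langle u,\cdot\rangle\text{ on }\mathcal D\iff \zeta_j=z_j(u)\text{ whenever }A_j^Tu\neq0. \tag{1}$$
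For $u\in U$ the unique maximizer is therefore $p(u)$, which proves the first inclusion. The second holds for every convex set. For the third, an extreme point lies in $\partial\mathcal D$, and it has all $|\zeta_j|=1$, since otherwise it would be the midpoint of a segment in $\mathcal D$.

For the last inclusion, let $x=\sum A_j\zeta_j\in\partial\mathcal D$ with all $|\zeta_j|=1$. Let $u\ne0$ be the outer normal of a supporting hyperplane at $x$, and let $J=\{j:A_j^Tu=0\}$. The subspaces $L_j$ with $j\in J$ lie in $u^\perp$. By (G₀), the columns of these $A_j$ are jointly independent. Hence there is $v\in\mathbb R^d$ with $A_j^Tv=\zeta_j$ for all $j\in J$.

For small $\varepsilon>0$ we have $u+\varepsilon v\in U$. If $j\in J$, then $z_j(u+\varepsilon v)=\zeta_j$. If $j\notin J$, then $z_j(u+\varepsilon v)\to z_j(u)$ as $\varepsilon\to0$, and $z_j(u)=\zeta_j$ by (1). Thus $p(u+\varepsilon v)\to x$. ∎

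*Proof of Theorem B.* All the sets in Lemma 1 have the same Zariski closure, namely $\mathcal S$. The ideal of $\mathcal S$ is therefore
$$I=\{f\in\mathbb C[x_1,\dots,x_d]: f\circ p=0\text{ on }U\}.$$
The open set $U$ is connected, being the complement of finitely many subspaces of codimension at least $2$. The map $p$ is real-analytic. By the identity theorem, $(f\circ p)(g\circ p)=0$ forces $f\circ p=0$ or $g\circ p=0$. So $I$ is prime, and $\mathcal S$ is irreducible. ∎

## 3. Dimension and degree

From now on all $n_j=2$ and $N\ge d-1$. Let $a_j,b_j$ be the columns of $A_j$, and put $c_j=(a_j-ib_j)/2\in\mathbb C^d$, so that
$$A_j(\cos\theta,\sin\theta)^T=c_je^{i\theta}+\bar c_je^{-i\theta}.$$
We extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^d$. We prove Theorem A under the following hypothesis.

> **(G)** Any $d$ of the $2N$ vectors $c_1,\bar c_1,\dots,c_N,\bar c_N$ are linearly independent.

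This holds generically. Indeed, $(a,b)\mapsto(a-ib,a+ib)$ is an invertible linear change of variables over $\mathbb C$, so each of the relevant determinants is a nonzero polynomial in the entries of the $A_j$.

Moreover, (G) implies (G₀). Since $2N\ge d$, any of these vectors that lie in a common hyperplane are fewer than $d$ in number and are independent. Also, $c_j,\bar c_j$ span the complexification of $L_j$.

Write $z_j(u)=(\cos\theta_j,\sin\theta_j)^T$, and define functions on $U$ by
$$w_j=e^{i\theta_j},\qquad t_j=A_j(-\sin\theta_j,\cos\theta_j)^T .$$
Then
$$p=\sum_j\big(c_jw_j+\bar c_jw_j^{-1}\big),\qquad t_j=i\big(c_jw_j-\bar c_jw_j^{-1}\big). \tag{2}$$
The vector $(-\sin\theta_j,\cos\theta_j)^T$ is orthogonal to $A_j^Tu\neq0$, so
$$t_j(u)\text{ spans the line }L_j\cap u^\perp. \tag{3}$$

**Lemma 2.** *After renumbering the coordinates, $I\cap\mathbb C[x_1,\dots,x_{d-1}]=0$.*

*Proof.* For each $j\le N$, consider the multilinear function $\det(v_1,\dots,v_{d-1},c_j)$ on $L_1\times\dots\times L_{d-1}$. It is not identically zero, because by (G) its complexification is nonzero at $(\bar c_1,\dots,\bar c_{d-1})$. Choose $(v_1,\dots,v_{d-1})$ where all $N$ functions are nonzero, and define $u\in\mathbb R^d$ by
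$$\langle u,x\rangle=\det(v_1,\dots,v_{d-1},x).$$
Then $\langle u,c_j\rangle\ne0$ for all $j$, so $u\in U$. By (3), the vectors $t_1(u),\dots,t_{d-1}(u)$ are nonzero multiples of the independent vectors $v_1,\dots,v_{d-1}$.

The Jacobian matrix of $p$ is
$$\sum_j\frac{A_j(\mathrm{Id}-z_jz_j^T)A_j^T}{|A_j^Tu|}=\sum_j\frac{t_jt_j^T}{|A_j^Tu|}.$$
The summands are positive semidefinite, so the rank is $\dim\operatorname{span}(t_1,\dots,t_N)$. At our point $u$ this equals $d-1$. Hence some $d-1$ coordinates of $p$ map $U$ onto a set with nonempty interior in $\mathbb R^{d-1}$. No nonzero polynomial vanishes on such a set. ∎

Let $H(k)$ be the dimension of the space of functions $f\circ p$, where $f\in\mathbb C[x_1,\dots,x_d]$ has degree at most $k$.

**Lemma 3.** $\displaystyle H(k)\le 2^N\binom N{d-1}\binom{k+d-1}{d-1}.$

*Proof.* For $n\in\mathbb Z$, let $\mu(n)$ be the distance from $n$ to $\{0,1\}$. It has three evident properties:

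- (a) $\mu(n)\le|n|$;
- (b) if $\mu(n)>0$, then $\mu(n-2\operatorname{sgn}n)<\mu(n)$;
- (c) $\mu$ takes each nonnegative integer value exactly twice.

The *weight* of $\alpha\in\mathbb Z^N$ is $\sum_j\mu(\alpha_j)$. Call $\alpha$ *reduced* if $\mu(\alpha_j)>0$ for at most $d-1$ indices $j$. By (2) and (a), if $\deg f\le k$, then $f\circ p$ is a linear combination of monomials $w^\alpha=\prod w_j^{\alpha_j}$ of weight at most $k$. We claim that the reduced ones suffice.

Suppose $\alpha$ is not reduced. Choose a set $J$ of $d$ indices with $\mu(\alpha_j)>0$. By (3), the vectors $t_j(u)$ all lie in $u^\perp$, so $\det(t_j)_{j\in J}=0$ on $U$. Expanding this determinant with (2) gives
$$\sum_{\epsilon\in\{\pm1\}^J}\gamma_\epsilon\, w^\epsilon=0, \tag{4}$$
where exponents outside $J$ are zero. Up to a nonzero factor, $\gamma_\epsilon$ is the determinant of $d$ of the vectors in (G). So every $\gamma_\epsilon$ is nonzero.

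Let $\sigma=(\operatorname{sgn}\alpha_j)_{j\in J}$. Multiplying (4) by $w^{\alpha-\sigma}$ gives
$$w^\alpha=-\sum_{\epsilon\ne\sigma}\frac{\gamma_\epsilon}{\gamma_\sigma}\,w^{\alpha-\sigma+\epsilon}.$$
Each exponent on the right arises from $\alpha$ by replacing $\alpha_j$ with $\alpha_j-2\operatorname{sgn}\alpha_j$ for one or more $j\in J$. By (b) it has smaller weight. The claim follows by induction on the weight.

It remains to count the reduced $\alpha$ of weight at most $k$. There are $\binom N{d-1}$ ways to choose $d-1$ indices that include every $j$ with $\mu(\alpha_j)>0$. There are $\binom{k+d-1}{d-1}$ ways to give these indices nonnegative values $\mu(\alpha_j)$ with sum at most $k$. By (c), there are then $2^N$ choices of $\alpha$. ∎

*Proof of Theorem A.* By Section 2, the ideal $I$ is prime and $\mathcal S$ is the Zariski closure of the extreme points. If $I$ were zero, then $H(k)=\binom{k+d}d$, contradicting Lemma 3 for large $k$. So $I$ contains an irreducible polynomial $F$. By Lemma 2, $F$ involves $x_d$.

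Suppose $f\in I$ is not divisible by $F$. By Gauss's lemma, $f$ and $F$ are coprime in $\mathbb C(x_1,\dots,x_{d-1})[x_d]$. Writing $1$ as a combination of them and clearing denominators gives a nonzero element of $I\cap\mathbb C[x_1,\dots,x_{d-1}]$, contradicting Lemma 2. Thus $I=(F)$, and $\mathcal S$ is an irreducible hypersurface of degree $\delta=\deg F$.

Consequently, as $k\to\infty$,
$$H(k)=\binom{k+d}d-\binom{k-\delta+d}d\sim\delta\,\frac{k^{d-1}}{(d-1)!}.$$
Comparing with Lemma 3 gives $\delta\le2^N\binom N{d-1}$. ∎

## 4. Complement: the bound is attained

For a set $J$ of $d-1$ indices and a choice of $e_j\in\{c_j,\bar c_j\}$ for each $j\in J$, define the linear form
$$\lambda(x)=\det\big((e_j)_{j\in J},\,x\big).$$
Among the $2N$ vectors in (G), it vanishes exactly on the chosen $e_j$. We thus obtain $2^{d-1}\binom N{d-1}$ pairwise non-proportional forms. Put $\nu=2^{N-d+1}$ and consider the following condition.

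> **(G′)** For each of these forms $\lambda$, the $\nu$ numbers $\sum_{j\notin J}\pm\sqrt{\lambda(c_j)\lambda(\bar c_j)}$ are distinct.

This holds generically. For a given $\lambda$, take the product of the differences of these numbers over all ordered pairs of distinct sign choices. It is even in each square root, so it is a polynomial in the entries of the $A_j$. To see that it is nonzero, start from discs satisfying (G), for which all the square roots are nonzero. Then scale the $A_j$ with $j\notin J$ by rapidly increasing factors.

Theorem C therefore follows from the next statement.

**Proposition 4.** *Under* (G) *and* (G′), *the top-degree homogeneous part of $F$ is a constant multiple of $\prod_\lambda\lambda^{\nu}$. In particular, $\deg\mathcal S=2^N\binom N{d-1}$.*

*Proof.* The product has degree $2^N\binom N{d-1}$. By Theorem A, it suffices to show that each $\lambda^\nu$ divides the top-degree part of $F$.

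**Step 1: analytic continuation.** Let $\Omega\subset\mathbb C^d$ be the complement of the $2N$ distinct hyperplanes $\langle u,c_j\rangle=0$ and $\langle u,\bar c_j\rangle=0$. Put
$$Y=\{(u,w)\in\Omega\times(\mathbb C^*)^N:\ \langle u,c_j\rangle w_j^2=\langle u,\bar c_j\rangle\text{ for all }j\},$$
$$P(w)=\sum_j\big(c_jw_j+\bar c_jw_j^{-1}\big).$$
Then $Y$ is a $2^N$-sheeted covering of the connected manifold $\Omega$. A small loop around a general point of the hyperplane $\langle u,c_j\rangle=0$ changes the sign of $w_j$ and of no other coordinate. So $Y$ is a connected complex manifold.

By (2) and (3), for real $u\in U$ we have $(u,w(u))\in Y$ and $F(P(w(u)))=0$. A holomorphic function on a ball in $\mathbb C^d$ with real centre is zero if it vanishes at the real points. Hence $F(P(w))$ vanishes on a nonempty open subset of $Y$, and therefore on all of $Y$.

**Step 2: paths to infinity.** Fix $\lambda$. Replacing $b_j$ by $-b_j$ exchanges $c_j$ and $\bar c_j$ without changing $D_j$. So we may assume $e_j=c_j$ for all $j\in J$.

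Fix $y\in(\mathbb C^*)^J$, and for each $j\notin J$ fix a square root $r_j$ of $\lambda(c_j)\lambda(\bar c_j)$. For small $s>0$, define $u_s\in\mathbb C^d$ by
$$\langle u_s,x\rangle=\det\big((c_j-s^2y_j^{-2}\bar c_j)_{j\in J},\,x\big).$$
Then $\langle u_s,\cdot\rangle\to\lambda$ as $s\to0$, and
$$\langle u_s,c_j\rangle=s^2y_j^{-2}\langle u_s,\bar c_j\rangle\qquad(j\in J).$$
Thus $u_s\in\Omega$ for small $s>0$. Moreover, we can choose $(u_s,w)\in Y$ with $w_j=y_j/s$ for $j\in J$, and with $w_j\to r_j/\lambda(c_j)$ for $j\notin J$. The points $x_s=P(w)$ satisfy
$$F(x_s)=0,\qquad s\,x_s\to\sum_{j\in J}y_jc_j,\qquad\lambda(x_s)\to\tau:=2\sum_{j\notin J}r_j. \tag{5}$$

**Step 3: divisibility.** Choose a vector $e$ with $\lambda(e)=1$, and use the linear coordinates $(\eta,\lambda)$ given by $x=\sum_{j\in J}\eta_jc_j+\lambda(x)e$. Let $m$ be the total degree of $F$ in the variables $\eta$. Let $Q(\eta,\lambda)\neq0$ be the sum of the terms of $F$ of degree $m$ in $\eta$. By (5),
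$$0=s^mF(x_s)\longrightarrow Q(y,\tau).$$
Since $y\in(\mathbb C^*)^J$ was arbitrary, $\lambda-\tau$ divides $Q$. By (G′), the choices of the $r_j$ give $\nu$ distinct values of $\tau$. Hence $\deg F\ge\deg Q\ge m+\nu$.

Every monomial of $F$ has degree at most $m$ in $\eta$. So every monomial of top degree is divisible by $\lambda^\nu$. ∎

**Example.** If $N\le d$, the sums in (G′) have at most one term, so (G′) follows from (G). For the three coordinate unit discs in $\mathbb R^3$, the vectors in (G) are proportional to
$$(0,1,\pm i),\qquad(\pm i,0,1),\qquad(1,\pm i,0).$$
Each conjugate pair spans a coordinate plane containing none of the other four vectors. A triple with one vector from each pair has determinant $1\pm i$. So (G) holds and $\deg\mathcal S=2^3\binom32=24$, in agreement with [MM] and [GM, §7].
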